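# Streaming Periodicity with Mismatches in Optimal Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-pass algorithm that finds all $k$-mismatch periods $p\le n/2$ of a length-$n$ string using $O(k\log n+\log^2 n\log(k+2))$ bits. The best previous bound was $O(k^2\log^3 n)$. We also prove a lower bound of $\Omega(k\log(n/k))$ bits. Together these show that the space complexity is $\Theta(k\log n)$ whenever $\log n\log\log n\le k\le n^{1-\varepsilon}$.

## 1. Introduction

An integer $p\ge1$ is a *$k$-period* of $S=S[0]\cdots S[n-1]$ if $S[i]\ne S[i+p]$ for at most $k$ indices $i<n-p$. We want to find all $k$-periods $p\le n/2$ in one pass. As in earlier work, $n$ and $k\le n$ are known in advance and the alphabet has size $\sigma=n^{O(1)}$. The answer is written to a write-only output after the stream ends. Stored random bits count as space.

**Previous results.**

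- For exact periods ($k=0$), Ergün, Jowhari and Sağlam [EJS10] use $O(\log^2 n)$ bits.
- Ergün, Grigorescu, Sadeqi Azer and Zhou [EGSZ17] introduced the problem with mismatches and stated an upper bound of $O(k^4\log^9 n)$ bits. They showed that allowing $p>n/2$ forces $\Omega(n)$ bits. For $p\le n/2$ they gave an $\Omega(k\log n)$ lower bound, assuming $2<k=o(\sqrt n)$ and error probability $1/n$.
- El Ghazi and Starikovskaya [ES25] reported gaps in the proof of that upper bound and gave an algorithm using $O(k^2\log^3 n)$ bits. To my knowledge, this is the best previous bound.

**New results.**

**Theorem 1.** For every constant $C$, there is a polynomial-time one-pass algorithm that uses
$$O\big(k\log n+\log^2 n\,\log(k+2)\big)$$
bits and, with probability at least $1-n^{-C}$, outputs exactly the $k$-periods $p\le n/2$. For each of them it also outputs the positions and letters of all mismatches.

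**Theorem 2.** For $2\le k\le n/7$, finding all $k$-periods $p\le n/2$ requires $\Omega(k\log(n/k))$ bits, even for binary strings and error probability $1/3$.

Thus, for fixed $\varepsilon>0$, the space complexity is $\Theta(k\log n)$ throughout $\log n\log\log n\le k\le n^{1-\varepsilon}$. For smaller $k$, Theorem 1 gives $O(\log^2n\log\log n)$ bits, and I do not claim optimality there. For constant $k$ it matches the bound of [EJS10] for exact periods.

For every $k\ge1$, the space improves on [ES25] by a factor $\Omega(k\log n)$. The improvement concerns space only: I do not match their $O(nk\log^5n)$ running time.

**Overview.** One can verify a period $p$ from $O(k\log n)$-bit sketches of a few prefixes of $S$. We can afford only $O(1)$ such sketches at a time. In particular, we cannot call the streaming $k$-mismatch matcher of [CKP19], which uses $O(k\log n\log(n/k))$ bits. The algorithm has three parts.

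1. Given one short approximate period of a region, we build a small *model* of the region. It reconstructs the prefix sketches needed for all short approximate periods (Section 3).
2. We obtain that first period recursively, with half as many mismatches (Section 4).
3. We keep a model only for the largest scale at which a prefix of $S$ is approximately periodic. Beyond this periodic prefix, candidates are sparse and can be filtered with $O(\log n)$-bit sketches (Section 5).

Several ingredients come from earlier work. The large sketches combine Reed–Solomon syndromes with Karp–Rabin fingerprints, as in [CKP19]. Compression along a chain of greatest common divisors is also due to [CKP19], and we prove a cyclic variant of it. The small sketches follow [KOR00]. Filtering by prefixes of doubling length comes from [PP09], and following a period until it breaks comes from [EJS10].

## 2. Preliminaries

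The algorithm is recursive. Let $N$ be the length of the original input, and let $S,n,k$ refer to the current call. A *word* is $O(\log N)$ bits. Put
$$K=35k,\qquad H=24K,\qquad c=1024 .$$
Sections 2–5 describe one call with $k\ge1$ and $n\ge c^2$.

*Time $t$* is the moment when $S[0,t)$ has been read. We embed the alphabet in a prime field $\mathbb F_P$, where $P$ is a sufficiently large polynomial in $N$, and write
$$D_s(i)=S[i+s]-S[i].$$
We call $s$ an *$h$-period of $[a,b)$* if $D_s$ has at most $h$ nonzeros on $[a,b-s)$. Its *list* consists of the positions and values of these nonzeros. Directly from the definition,
$$D_q(i+s)-D_q(i)=D_s(i+q)-D_s(i), \tag{1}$$
$$D_s(i)=D_p(i)-D_{p'}(i+s)\qquad\text{if } s=p-p'. \tag{2}$$

**Lemma 3.**

(a) Suppose a sequence has $h$-period $s$. Any two of its length-$s$ windows, viewed as functions of the position modulo $s$, differ in at most $h$ places.

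(b) Let $s$ be an $h$-period of $[a,b)$. If $D_q$ has at most $h'$ nonzeros on one length-$s$ subinterval of $[a,b-q)$, then it has at most $h'+2h$ on every such subinterval.

(c) If $p$ is a $k$-period of $S$ and $r$ is an $h$-period of $[0,m)$, then $r$ is an $(h+2k)$-period of $[p,\min(p+m,n))$.

*Proof.* For (a), each residue class on which the windows differ contains a mismatch at distance $s$. For (b), identity (1) shows that the sequence $D_q$ has $2h$-period $s$ on $[a,b-q)$, so (a) applies. For (c), identity (1) gives $D_r(p+i)=D_r(i)+D_p(i+r)-D_p(i)$. ∎

### Polynomial sketches

Fix a generator $\alpha$ of $\mathbb F_P^*$ and a uniformly random $z\in\mathbb F_P^*$. The *sketch* of a Laurent polynomial $f$ consists of its values at $\alpha^0,\dots,\alpha^{12H-1}$ and at $z$. It takes $O(k)$ words. Sketches support linear combinations and multiplication by powers of $x$.

Suppose the exponents of $f$ lie in $[-N,N]$. To *decode* $f$ means to return $f$ if it has at most $6H$ terms, and to report failure otherwise. Standard syndrome decoding [Mas69] recovers such a sparse $f$ from the first $12H$ values, in polynomial time and $O(k)$ words. We check the result at $z$, so a wrong result is accepted with probability at most $2N/(P-1)$.

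Define
$$F(t)=\sum_{i<t}S[i]x^i,\qquad \Delta_s[a,b)=\sum_{a\le i<b}D_s(i)x^i .$$
Storing or computing one of these polynomials always means storing or computing its sketch. We maintain $F(t)$ for the current time $t$. The basic identity is
$$\Delta_s[a,b)=x^{-s}\big(F(b+s)-F(a+s)\big)-\big(F(b)-F(a)\big). \tag{3}$$

For a string $Q$ of length $q$, let $Q(x)=\sum_{i<q} Q[i]x^i$. For $t\ge w+q$, put
$$R(w,t,Q)=x^{-q}\big(F(t)-F(w+q)\big)-\big(F(t)-F(w)\big)+x^{t-q}Q(x).$$
Expanding gives
$$R(w,t,Q)=\Delta_q[w,t-q)+\sum_{i<q}\big(Q[i]-S[t-q+i]\big)x^{t-q+i}. \tag{4}$$
The two parts have disjoint supports. So, inside a region with approximate period $q$, we can compare $Q$ with the last $q$ letters at every time $t$, without knowing $F(t-q)$.

**Lemma 4.**

(a) Let $t$ be a positive multiple of $s$. From $F(t-s)$ and $F(t)$ we can decide whether $s$ is a $K$-period of $[0,t)$, and if so find its list.

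(b) Let $p\le n/2$. From $F(2p)$, $F(n-p)$ and $F(n)$ we can decide whether $p$ is a $k$-period of $S$, and if so find its list.

*Proof.* (a) Let $L=x^{s-t}(F(t)-F(t-s))$, which is the last block moved to position $0$. Decode
$$x^{-s}(F(t)-L)-F(t-s)=\Delta_s[0,t-s)+x^{-s}(F(s)-L).$$
If $s$ is a $K$-period, this has at most $2K$ terms by Lemma 3(a). Whenever decoding succeeds, the terms with nonnegative exponents are exactly $\Delta_s[0,t-s)$.

(b) By (3),
$$Y:=\Delta_p[0,n-p)+x^{-p}\Delta_p[p,n-p)=(x^{-p}+x^{-2p})F(n)-(1+x^{-p})F(n-p)-x^{-2p}F(2p).$$
If $p$ is a $k$-period, $Y$ has at most $2k$ terms. Whenever decoding succeeds, its coefficients give $D_p(i)=Y_i-Y_{i+p}+Y_{i+2p}-\cdots$ for every $i<n-p$, and we count the nonzeros. ∎

### Gap sketches

**Lemma 5.** Using $O(\log N)$ words of shared randomness, one can maintain an $O(1)$-word *gap sketch* of a string of length at most $N$ as letters are appended. The gap sketches of two fixed strings of equal length distinguish Hamming distance at most $k$ from distance greater than $32k$, with any prescribed inverse-polynomial error.

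*Proof.* Choose a power of two $\theta\in(\frac1{16k},\frac1{8k}]$ and sample positions pairwise independently with probability $\theta$. Independently choose bits $b(i,a)$ such that every nonempty XOR of them equals $1$ with probability at least $3/8$. Both choices need only $O(\log N)$ random bits [NN93]. One sketch bit of a string $X$ is the XOR of $b(i,X[i])$ over the sampled positions $i$.

At distance at most $k$, the bits of the two strings differ with probability at most $k\theta\le1/8$. At distance $d>32k$, Chebyshev's inequality shows that some mismatch is sampled with probability at least $1-1/(\theta d)\ge1/2$. The bits therefore differ with probability at least $3/16$. Take $O(\log N)$ independent repetitions and apply a Chernoff bound. ∎

Until Section 6, we assume that all decodings, gap tests and recursive calls are correct.

## 3. Models of approximately periodic regions

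A *$g$-model of $[a,b)$* is a structure of $O(k+\log N)$ words that

- returns $S[j]-S[i]$ for any $i,j\in[a,b)$ with $i\equiv j\pmod g$, and
- contains $F(w)$ and $F(w+g)$ for some $w\in[a,b-g]$.

A residue class modulo $g$ is *known* if we also store $F(t)$ for one $t\in[a,b]$ in that class. Models support two operations.

**Reconstruction.** We can compute $F(t)$ for every $t\in[a,b]$ in a known class. Indeed, for $t\in[a,b-g]$ the model gives $\Delta_g$ on the interval between $w$ and $t$. Identity (3) then determines either of $F(t)$ and $F(t+g)$ from the other.

**Extension.** Suppose a multiple $s\le b-a$ of $g$ is an $H$-period of a larger interval, and we have its list. Adding this list gives a $g$-model of the larger interval. To answer a query, move each position into $[a,b)$ in steps of $s$, adding the listed differences along the way.

For a string $Q$ of length $q$ and an integer $\rho$, let
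$$\|\rho\|_Q=\big|\{i<q: Q[(i+\rho)\bmod q]\ne Q[i]\}\big| .$$

**Lemma 6 (building a model).** Suppose that at time $u$ we are given $q\le B$ with $u+4B\le n$. Let $Q=S[u,u+q)$ and $v=u+q\lceil3B/q\rceil$, so that $u+3B\le v<u+4B$. There is a procedure $\mathrm{Build}(u,q,B)$, using $O(k+\log N)$ words, that decides at time $v$ whether $q$ is an $H$-period of $[u,v)$. If so, it returns a divisor $g$ of $q$ and a $g$-model of $[u,v)$ such that:

(a) $g$ divides every $\rho$ with $\|\rho\|_Q\le4H$;

(b) $g$ divides every $H$-period $s\le B$ of $[u,u+2B)$;

(c) the classes of any two integers specified by time $u+2q$ are known.

*Proof.* **Scanning rotations.** Store $F(u)$ and $F(u+q)$. For $\rho=1,\dots,q-1$, decode $R(u,u+q+\rho,Q)$ at time $u+q+\rho$.

By (4), a successful decoding gives the differences between $Q$ and $S[u+\rho,u+q+\rho)$. It also gives $D_q$ on $[u,u+\rho)$, which records the differences between that window and $Q$ rotated by $\rho$. Hence we learn
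$$E_\rho(i)=Q[(i+\rho)\bmod q]-Q[i],$$
and this function has at most $6H$ nonzeros.

Start with $g_0=q$. Whenever decoding succeeds for a $\rho$ not divisible by the current value $g_{j-1}$, set $\rho_j=\rho$ and $g_j=\gcd(g_{j-1},\rho)$. Split $[0,q)$ into $q/g_{j-1}\ge2^{j-1}$ intervals of length $g_{j-1}$. Store $E_\rho$ only on an interval $I_j$ where it has the fewest nonzeros.

Step $j$ stores at most $6H/2^{j-1}$ entries. In total we store at most $12H$ entries and $O(\log N)$ further words. Let $g$ be the last $g_j$. It is determined before time $u+2q$.

**Queries inside $Q$.** We compute $Q[i']-Q[i]$ for $i\equiv i'\pmod{g_j}$ by recursion on $j$. For $j=0$ the answer is zero.

For $j>0$, use a level-$(j-1)$ query to move from $i$ to the position of $I_j$ congruent to it modulo $g_{j-1}$. Then use the stored table to move by $\rho_j$. After fewer than $g_{j-1}/g_j$ such rounds we reach the class of $i'$ modulo $g_{j-1}$, and one more level-$(j-1)$ query finishes. The recursion has at most $q$ leaves and uses $O(1)$ words per level.

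**Completing the model.** During $[u+2q,u+3q]$, store $F(u+2q)$, $F(u+2q+g)$, and one value of $F$ in each requested class. This gives (c). Also store $F(v-q)$. At time $v$, decode $\Delta_q[u,v-q)$ using (3). This decides whether $q$ is an $H$-period. If it is, its list reduces every query on $[u,v)$ to a query inside $Q$.

**Divisibility.** Assume $q$ is an $H$-period of $[u,v)$. By Lemma 3(a), each window $S[u+\rho,u+q+\rho)$ inside $[u,v)$ is within distance $H$ of $Q$ rotated by $\rho$.

For (a), we may assume $0<\rho<q$, since $g\mid q$. The polynomial tested for $\rho$ then has at most $H+(4H+H)=6H$ terms. Decoding succeeds, so $g\mid\rho$.

For (b), the window $S[u+s,u+q+s)$ is also within distance $H$ of $Q$. Thus $\|s\|_Q\le2H$ and (a) applies. ∎

### Following a model

A *follower* extends a model for as long as some short approximate period survives. It starts at time $v$ with:

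- a $g$-model of $[a_0,v)$ and a known class;
- a bound $B$, a threshold $h\le H$, and a position $a\in[a_0,v-2B]$;
- a multiple $r\le B$ of $g$ that is an $h$-period of $[a,v)$.

Its state is a pair $(m,r)$ such that $r$ is an $h$-period of $[a,m)$, together with the list of $r$. Initially $m$ is the last time at most $v$ in the known class. By extension, the original model and this one list form a model of $[a_0,\max(v,m))$.

At time $m+g$, the follower tests each multiple $s\le B$ of $g$ for being an $h$-period of $[a,m+g)$. The model gives $D_s$ on $[a,m-s)$. The remaining part, $\Delta_s[m-s,m+g-s)$, is decoded by (3) from the current $F(m+g)$ and the reconstructed values $F(m-s)$, $F(m+g-s)$ and $F(m)$.

If some $s$ passes, the state becomes $(m+g,s)$ and the list of $s$ replaces the old list. Otherwise the follower *stops* at time $m+g$. It then keeps its state and stores $F(m+g)$.

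A follower uses $O(k+\log N)$ words. Two properties are immediate.

- **(F1)** If it has not stopped by time $\tau\ge v$, then $m>\tau-g$.
- **(F2)** If a multiple $s\le B$ of $g$ is an $h$-period of $[a,b)$, it does not stop at any time up to and including $b$.

## 4. Periodic prefixes and short periods

Let $B_1$ be the largest power of two with $cB_1\le n$, and let $B_0=B_1/c$. Then $B_0\ge1$ and $n<2cB_1=2c^2B_0$. For each power of two $B\le B_1$, we run the following *stage*.

1. Cut $[512B,768B)$ into 128 windows of length $2B$. Run the algorithm recursively on each window, with threshold $\lfloor k/2\rfloor$. Keep any one reported period $q\in(B/2,B]$.
2. Run $\mathrm{Build}(u,q,B)$ with $u=768B$, requesting the classes of $0$ and $n$.
3. At time $v$, look for a multiple $s_0\in(B/2,B]$ of $g$ that is a $K$-period of $[0,v)$.

To test a value $s$ in step 3, let $t$ be its last multiple at most $v$. Since $t-s\ge u$, we can reconstruct $F(t-s)$ and $F(t)$ and apply Lemma 4(a). The model gives the rest of $D_s$ on $[0,v-s)$.

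The stage *succeeds* if all three steps do. We then extend the model to $[0,v)$ using $s_0$, and start a follower on the class of $0$ with $a=B$, $h=K$ and $r=s_0$.

Steps 1–3 take place within $[512B,772B]$. Hence different stages do not overlap, and **at most one recursive call made by the current call is active at any time**.

**Lemma 7.**

(a) If $[0,cB)$ has a $K$-period $s\in(B/2,B]$, then stage $B$ succeeds.

(b) In a successful stage, every state $(m,r)$ of the follower has $m\ge770B$, and $r$ is a $7K$-period of $[0,m)$.

(c) In a successful stage, $g$ divides every $K$-period $s\le B$ of $[B,770B)$. Consequently, if the follower stops at time $t$, then $[B,t)$ has no $K$-period $s\le B$.

*Proof.* (a) One of the windows contains at most $K/128<k/2$ mismatches of $s$, so step 1 finds some $q$.

Whichever $q$ is kept, $D_q$ has at most $k$ nonzeros on an interval of length $2B-q\ge s$. By Lemma 3(b), it has at most $3K$ nonzeros on every length-$s$ subinterval of $[0,cB-q)$. Since $v-u<4B<8s$, the value $q$ is a $24K$-period of $[u,v)$. Thus Build succeeds. By Lemma 6(b) we have $g\mid s$, so step 3 succeeds.

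(b) We have $m>v-g\ge u+2B=770B$. The function $D_r$ has at most $K$ nonzeros on $[B,m-r)$, and in particular on $[B,B+s_0)$. Apply Lemma 3(b) with the $K$-period $s_0$ of $[0,v)$. It shows that $D_r$ has at most $3K$ nonzeros on each of $[0,s_0)$ and $[s_0,2s_0)$. These intervals cover $[0,B)$, so the total is at most $7K$.

(c) Apply Lemma 6(b) and then (F2). ∎

We retain the data of only two stages: the latest successful stage, and the latest successful stage with $B\le B_0$.

**Short periods.** Let $p\le B_1$ be a $k$-period of $S$. By Lemma 7(a), some stage succeeds, and the last successful stage has $B\ge p$. By Lemma 7(c), its $g$ divides $p$ and its follower never stops.

At time $n$, property (F1) gives $m>n-g\ge n-p$. The classes of $0$ and $n$ are known, so we can reconstruct $F(p)$ and $F(n-p)$ and decode $\Delta_p[0,n-p)$ by (3).

Therefore, if this follower has not stopped, we test every multiple $p\le B$ of $g$ in this way. This finds exactly the $k$-periods $p\le B_1$, with their lists.

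## 5. Long periods

Call $p$ *long* if $B_1<p\le n/2$. Its two *targets* are the times $2p$ and $n-p$. By Lemma 4(b), it suffices to prove the following.

**Proposition 8.** Using $O(k+\log N)$ words, we can ensure that $F(t)$ is available at time $n$ for both targets $t$ of every long $k$-period.

At the end we apply Lemma 4(b) to each long $p$ for which both values are available. That test is exact, so no false period is reported.

The *base* is the last successful stage with $B\le B_0$. It is determined before time $B_1$. Until then we treat the latest such stage as the base, and discard everything derived from it if it is superseded.

From now on, $B$ and $g$ belong to the base. Let $(M,r_*)$ be the final state of its follower, and put $M^+=M+g$. The follower stops at time $M^+$ unless $M^+>n$. If there is no base, put $B=M=M^+=0$.

A target $t$ of $p$ is *early* if $t-p<M$, and *late* otherwise. The algorithm runs both procedures below, so it need not know which case applies.

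### 5.1 Early targets

Early targets exist only if there is a base. The *anchors* are $\lfloor n/2\rfloor$ and the multiples of $B_1/2$ in $[B_1,3n/4]$. There are $O(1)$ anchors, and each anchor $w$ satisfies $w+4B\le n$.

At each anchor $w$, let $(m,r)$ be the current state of the base follower. Let $U=S[0,r)$, whose polynomial $F(r)$ we can reconstruct. Do the following.

1. Run $\mathrm{Build}(w,r,B)$, and call the resulting divisor $g'$.
2. Meanwhile, find the first $t_1\in[w+r,w+2r)$ for which $R(w,t_1,U)$ has at most $H$ terms. Request the classes of $2t_1$ and $n-t_1$ from Build.
3. On each of these two classes, start a follower with $a=w$, $h=H$ and initial period $r$.

Abandon the anchor if Build fails or $t_1$ does not exist. All anchors together use $O(k+\log N)$ words.

**Lemma 9.** If $t$ is an early target of a long $k$-period $p$, then one of these followers can reconstruct $F(t)$ at time $n$.

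*Proof.* **Choosing the anchor.** If $t=n-p$, take $w=\lfloor n/2\rfloor$. If $t=2p$, take the first multiple $w$ of $B_1/2$ with $w\ge p$. In both cases
$$p\le w\le t,\qquad w-p\le (t-p)/2<M/2 .$$

We claim that $w+4B\le p+m$. If the base follower has stopped by time $w$, then $m=M\ge770B$ and the claim follows. Otherwise (F1) gives $m>w-B$, and the claim follows from $p>B_1\ge5B$.

By Lemmas 7(b) and 3(c), $r$ is therefore an $8K$-period of $[w,w+4B)$. So Build succeeds.

**Finding the class of $p$.** Take $t_2\in[w+r,w+2r)$ with $t_2\equiv p\pmod r$. The window $S[t_2-r,t_2)$ is within distance $k$ of the window $p$ positions earlier. That earlier window lies in $[0,m)$ and starts at a multiple of $r$. By Lemma 3(a), it is within distance $7K$ of $U$. Hence $R(w,t_2,U)$ has at most $8K+k+7K\le H$ terms, and $t_1$ exists.

Let $Q=S[w,w+r)$. For $j=1,2$, the window $S[t_j-r,t_j)$ is within distance $H$ of $U$ by (4). It is also within distance $H$ of $Q$ rotated by $t_j-w$, by Lemma 3(a). Therefore $\|t_1-t_2\|_Q\le4H$.

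By Lemma 6(a) and $g'\mid r$, we get $t_1\equiv t_2\equiv p\pmod{g'}$. So $t$ lies in one of the two followed classes.

**Reaching $t$.** Let $b=\min(p+M,n)$, so that $b\ge\max(t,w+4B)$. By Lemmas 7(b) and 3(c), $r_*$ is an $8K$-period of $[w,b)$. Lemma 6(b) gives $g'\mid r_*$. By (F2), the follower on the class of $t$ does not stop up to and including time $t$. Its model therefore reaches $t$. ∎

### 5.2 Late targets

We maintain a set of *candidates* among the long integers. The *age* of $p$ at time $\tau$ is $\tau-p$. Candidates are created at age $M$ and may later be discarded. A candidate that is present at one of its targets $t$ stores $F(t)$.

We show that every long $k$-period reaching age $M$ becomes a candidate and is never discarded. This covers all late targets. We then bound the space.

**Lemma 10 (creating candidates).** Using $O(k+\log N)$ words, we can decide at time $p+M$ whether to create a long $p$ as a candidate, so that:

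(a) every long $k$-period $p$ with $p+M\le n$ is created;

(b) for every created $p$, the function $D_p$ has at most $k$ nonzeros on $[B,M)$.

*Proof.* If there is no base, create every long $p$. Otherwise, $p+M>M^+$ for every long $p$. So nothing is needed until the base follower stops, at which point $M$ and $r=r_*$ are known.

**The scanner.** Let $t'$ denote the latest multiple of $r$. We maintain

- the smallest multiple $y\ge0$ of $r$ such that $r$ is an $H$-period of $[y,t')$;
- the list of $r$ on $[y,t')$;
- $F(t'-r)$ and $F(t')$.

At time $t'+r$, decode $\Delta_r[t'-r,t')$. If decoding fails, set $y=t'$ and empty the list. Otherwise append the new entries and advance $y$ as far as necessary.

This scanner reads $F$ only at multiples of $r$. At time $M^+$, all earlier such values can be reconstructed from the base. We can therefore simulate the scanner from the beginning at that moment, and run it online afterwards.

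**The test.** At time $t=p+M$, reject $p$ if $y>p+B$. Otherwise decode
$$R\big(t'-r,\ t,\ S[M-r,M)\big),$$
using the base to obtain the polynomial of $S[M-r,M)$. Reject $p$ if decoding fails.

If decoding succeeds, then (4) and the scanner's list give $D_r$ on $[y,t-r)$ and $D_p$ on $[M-r,M)$. The base gives $D_r$ on $[0,M-r)$. By (1),
$$D_p(i)=D_p(i+r)+D_r(i)-D_r(p+i)\qquad(B\le i<M-r).$$
So we can evaluate $D_p$ at each position of $[B,M)$ in turn. Create $p$ exactly when there are at most $k$ nonzeros. This gives (b).

For (a), let $p$ be a $k$-period. By Lemmas 7(b) and 3(c), $r$ is an $8K$-period of $[p,t)$. Hence $y<p+r\le p+B$. Also $t'-r\ge p$, so the decoded polynomial has at most $8K+k$ terms. Thus $p$ is created. ∎

**Filtering.** The *checkpoints* are $M^+$ and all powers of two greater than $M^+$. For each checkpoint $a>M^+$, we store the gap sketch of $S[M^+,a)$, which is complete at time $a$. From age $M^+$ onwards, a candidate $p$ maintains the gap sketch of the text starting at position $p+M^+$.

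When the age of a candidate $p$ reaches a checkpoint $a$, we apply two rules.

1. **Distance rule.** If $a=M^+$, discard $p$ unless $\Delta_p[M,M^+)$ has at most $k$ terms. This is tested by (3), for which $p$ keeps $F(p+M)$ until age $M^+$. If $a>M^+$, discard $p$ unless the gap test accepts $S[p+M^+,p+a)$ as close to $S[M^+,a)$.
2. **Spacing rule.** Let $p'<p$ be the last candidate that survived checkpoint $a$, if there is one. Discard $p$ if
$$p-p'\le\min\big(a/(2c),\,B_0\big).$$

**Lemma 11.** A $k$-period is never discarded.

*Proof.* A $k$-period $p$ passes the distance rule. Suppose the spacing rule discards it at checkpoint $a$ because of $p'$, and put $s=p-p'$.

Since $p'$ survived this checkpoint, $D_{p'}$ has at most $k+k+32k$ nonzeros on $[B,a)$. The function $D_p$ has at most $k$ nonzeros on all of $[0,a)$. By (2), $s$ is a $K$-period of $[\max(0,B-s),a)$.

If $s\le B$, then $s$ is a $K$-period of $[B,M^+)$. The base follower stopped at time $M^+$, so this contradicts Lemma 7(c).

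If $s>B$, then $s$ is a $K$-period of $[0,a)$. Let $B'$ be the power of two with $B'/2<s\le B'$. Then $B<B'\le B_0$ and $cB'<2cs\le a$. By Lemma 7(a), stage $B'$ succeeded. This contradicts the choice of the base, or the absence of one. ∎

**Lemma 12.** The candidates and checkpoints use $O(k+\log N)$ words at all times.

*Proof.* Group the current candidates by the last checkpoint they survived, with one extra group for ages in $[M,M^+)$. We first show that every group has constant size.

Two candidates in the extra group would differ by some $s$ with $0<s<g$. By Lemma 10(b) and (2), $s$ would be a $2k$-period of $[B,M)$, contradicting Lemma 7(c). So this group has at most one member.

The group of checkpoint $a$ has ages in $[a,\max(2a,1))$. Its members are more than $\min(a/(2c),B_0)$ apart. Since $n<2c^2B_0$, there are at most $2c^2+1$ of them.

There are thus $O(\log N)$ candidates and checkpoints. Each needs $O(1)$ words apart from polynomial sketches. Moreover, any age range $[A,2A]$ meets only $O(1)$ groups, so it contains $O(1)$ candidates.

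Now count the polynomial sketches held by candidates at time $\tau$.

- Only the extra group holds $F(p+M)$.
- A candidate holding $F(2p)$ has $p\le\tau/2$, so its age lies in $[\tau/2,\tau]$.
- A candidate holding $F(n-p)$ has $n-\tau\le p\le n/2$, so its age lies in $[A,2A]$ for $A=\tau-n/2$.

Only $O(1)$ polynomial sketches are held in total, and they take $O(k)$ words. ∎

Lemmas 9–12 prove Proposition 8.

## 6. Proof of Theorem 1

**Base cases.** If $n<c^2$, store the string. If $k=0$, use the one-pass algorithm of [EJS10], which finds the shortest period if it is at most $n/2$ and otherwise reports that there is none. With $O(\log N)$-bit fingerprints, it uses $O(\log^2N)$ bits and has any prescribed inverse-polynomial error in $N$. By the Fine–Wilf theorem, the periods at most $n/2$ are exactly the multiples of the shortest one in that range.

Sections 4 and 5 handle all other calls, by induction on $k$.

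**Space.** Apart from recursion, a call holds $O(1)$ models and polynomial sketches, the candidates, and the gap-sketch randomness. This is $O(k+\log N)$ words. Only one call is active at each recursion depth, and the threshold halves at each level. The total number of words is therefore
$$\sum_{j=0}^{O(\log(k+2))}O\big(k/2^j+\log N\big)=O\big(k+\log N\log(k+2)\big).$$
Multiplying by the word size gives the stated bound.

**Time.** Calls at the same depth work on disjoint substrings, so there are $O(N\log N)$ calls. Each performs polynomially many operations outside its subcalls. The total number of decodings is bounded by a fixed polynomial in $N$, independent of $P$.

**Error.** Every gap test compares two substrings of the input, and every base-case call runs on a substring. There are only polynomially many possibilities, so a union bound covers all gap tests and base-case calls.

Fix randomness for which these are all correct, and consider the ideal execution in which every decoding is exact. The polynomials decoded in this execution do not depend on $z$. The real execution agrees with it unless one of those decodings errs, and each does so with probability at most $2N/(P-1)$. A sufficiently large $P=N^{O(1)}$ makes the total error at most $N^{-C}$. We abort any execution that exceeds the space or time bound.

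**Mismatching letters.** Embed a letter $a\in[0,\sigma)$ as $a+2\sigma a^2$, and take $P>6\sigma^3$. A nonzero difference in $\mathbb F_P$ then determines the integer $(a-b)+2\sigma(a^2-b^2)$. Its residue modulo $2\sigma$ gives $a-b$, and then we obtain $a+b$. So the list of a period determines both letters of every mismatch. ∎

The reduction from [ES25] now improves their $O(k^2\log^3n)$-bit bound for strings with wildcards. Here $p$ is a period if each pair $S[i],S[i+p]$ is equal or contains a wildcard.

**Corollary 13.** All periods $p\le n/2$ of a string with at most $k$ wildcards can be found in one pass, with high probability, using $O(k\log n+\log^2n\log(k+2))$ bits.

*Proof.* Treat the wildcard as an ordinary letter and find the $2k$-periods. Keep those in which every mismatch involves a wildcard. ∎

## 7. Proof of Theorem 2

Let $\ell=\lfloor n/7\rfloor$ and $h=\lfloor k/2\rfloor$. For each set $A\subseteq[2\ell,3\ell)$ of size $h$, let $S_A$ be the binary string with ones exactly on $A\cup\{4\ell\}$.

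Fix $p\in(\ell,2\ell]$. All $h+1$ ones lie in both $S_A[0,n-p)$ and $S_A[p,n)$. Two ones are at distance $p$ exactly when $4\ell-p\in A$, and in that case there is just one such pair. The number of mismatches is therefore $2h\le k$ if $4\ell-p\in A$, and $2h+2>k$ otherwise. Hence the $k$-periods at most $n/2$ determine $A$.

By averaging, some fixing of the random bits makes the algorithm correct on at least two thirds of the sets $A$. These sets must lead to distinct memory states at the end of the stream. The memory thus needs
$$\Omega\Big(\log\tbinom{\ell}{h}\Big)=\Omega\big(k\log(n/k)\big)$$
bits. ∎
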